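# A short proof of the classification of connected Hopf algebras of Gelfand–Kirillov dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhuang classified the connected Hopf algebras of GK-dimension four over an algebraically closed field of characteristic zero. We give a short proof, including the explicit presentations and the existence of every listed Hopf algebra. It uses only basic properties of the coradical filtration and the Milnor–Moore and Poincaré–Birkhoff–Witt theorems.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero. A Hopf algebra $H$ is *connected* if its coradical is $k$. For $h\in H^+=\ker\epsilon$ put $\delta h=\Delta h-h\otimes1-1\otimes h$, and let $P=\ker\delta$ be the Lie algebra of primitive elements. Write
$$f\wedge g=f\otimes g-g\otimes f,\qquad f\vee g=f\otimes g+g\otimes f,\qquad f\cdot\xi=[f\otimes1+1\otimes f,\ \xi].$$
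Since $\Delta$ is multiplicative,
$$\delta[f,g]=f\cdot\delta g-g\cdot\delta f+[\delta f,\delta g].\tag{1}$$

A *coassociative Lie algebra* [WZZ2] is a Lie algebra $L$ with a coassociative map $\delta\colon L\to L\otimes L$ satisfying (1) in $U(L)^{\otimes2}$. Then $U(L)$ is a bialgebra with $\Delta f=f\otimes1+1\otimes f+\delta f$ for $f\in L$. One calls $L$ *anti-cocommutative* if $\delta L\subset\Lambda^2L$.

**Theorem** (Wang–Zhang–Zhuang). *Up to isomorphism, the connected Hopf algebras of GK-dimension four are exactly the following. In the tables, $a,b,c\in k$ and $e\in\{0,1\}$.*

**(I)** *$\dim P=4$: the enveloping algebras of four-dimensional Lie algebras.*

**(II)** *$\dim P=3$: the algebras $U(L)$, where $L$ is an anti-cocommutative coassociative Lie algebra with basis $x_1,x_2,x_3,z$, with $\delta x_i=0$ and $\delta z=x_1\wedge x_2$, and with brackets given by one of these rows. Unlisted brackets are zero.*

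| | brackets in $P$ | $[z,x_1]$ | $[z,x_2]$ | $[z,x_3]$ |
|---|---|---|---|---|
| (a) | $[x_2,x_1]=x_2$ | $z+cx_2$ | $0$ | $ex_2$ |
| (b) | none | any element of $P$ | any element of $P$ | any element of $P$ |
| (c,d) | $[x_3,x_1]=x_2$ | $ax_1+bx_3$ | $ex_2$ | $cx_1+(e-a)x_3$ |
| (e) | $[x_3,x_1]=x_1$ | $0$ | $ex_1$ | $-z+cx_1$ |
| (f) | $[x_3,x_1]=x_1+x_2,\ [x_3,x_2]=x_2$ | $0$ | $0$ | $-2z$ |
| (g) | $[x_3,x_1]=x_1,\ [x_3,x_2]=-x_2$ | $ex_1$ | $0$ | $0$ |
| (h) | $[x_3,x_1]=x_1,\ [x_3,x_2]=\lambda x_2,\ \lambda\ne0,-1$ | $0$ | $0$ | $-(1+\lambda)z$ |

**(III)** *$\dim P=2$ (the primitively thin case): the Hopf algebras generated by $x,y,z,w\in H^+$, with*
$$\delta x=\delta y=0,\qquad \delta z=x\wedge y,\qquad \delta w=y\wedge z+xy\vee y,\tag{2}$$
*subject to $[x,y]=0$ and one of these rows. Here $P=kx+ky$, and $M\in\operatorname{End}P$ and $q\in P$ are arbitrary.*

| | $[z,x]$ | $[z,y]$ | $[w,x]$ | $[w,y]$ | $[w,z]$ |
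|---|---|---|---|---|---|
| D | $0$ | $0$ | $Mx$ | $My$ | $(\operatorname{tr}M)z+q$ |
| E | $0$ | $-y$ | $by$ | $ay$ | $w+az+cy$ |
| F | $y$ | $0$ | $by$ | $ay$ | $az+cx-\frac23y^3$ |
| K | $x$ | $0$ | $-z$ | $0$ | $w-xy^2$ |

This is [WZZ, Theorem 0.3], together with the lists in Theorems 3.5 and 4.23 there. Numbering refers to the February 2013 arXiv version. Section 5 matches the tables.

### Previous work

The only proof of this explicit classification that I know is that of [WZZ], which recent work such as [YZ] still cites for it. For (III), that proof starts from Zhuang's classification in dimension three [Zh]. It computes the second cobar cohomology of those Hopf algebras, using an Ext computation and a spectral sequence, and then tries to extend each of them.

Etingof and Gelaki [EG, §4] identify all connected Hopf algebras over $\mathbb C$ with quantizations of prounipotent Poisson groups. Their theorem rests on Etingof–Kazhdan quantization and does not list presentations. We do not use it.

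### What is new

The contribution is the proof, which is simpler in four ways.

1. **No cohomology and no classification in dimension three are needed.** The coproduct (2) is read off from $\operatorname{gr}H$. The only possible error in lifting it lies in $P\otimes P$ and is removed at once.
2. **The equality $[x,y]=0$ follows from three one-line identities** among the indecomposables of $\operatorname{gr}H$. This replaces the case analysis of [WZZ, §4.4].
3. **All four families in (III) come from one presentation and one $2\times2$ matrix equation.** A similar equation gives rows (e)–(h) of (II).
4. **The same computation proves existence**, which is only sketched in [WZZ, Proposition 4.8].

Several ingredients are known. The polynomial structure of $\operatorname{gr}H$ is due to Zhuang [Zh]. Its Poisson bracket appears in [BZ], and (4) below is Drinfeld's Lie bialgebra identity [Dr]. The Lie algebra $\mathfrak n$ (the "lantern"), the formula (2), the use of (1) to find relations, and the substitution in Step 5 come from [WZZ]. Everything we need about them is proved below.

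### Standard facts used

* The coradical filtration of a connected Hopf algebra is given by $H_0=k$ and $H_n=\Delta^{-1}(H\otimes H_{n-1}+k\otimes H)$. It is an exhaustive Hopf algebra filtration [Mo, §5.2]. In particular, for $h\in H^+$ and $n\geq1$,
$$h\in H_n\iff \delta h\in\sum_{0<i<n}H_i^+\otimes H_{n-i}^+.\tag{3}$$
* A bialgebra with an exhaustive coalgebra filtration starting at $k$ is a connected Hopf algebra [Mo, 5.2.10, 5.3.4].
* (Milnor–Moore) A connected cocommutative Hopf algebra is the enveloping algebra of its primitive elements [Mo, 5.6.5].
* (PBW) Ordered monomials in a basis of a Lie algebra $\mathfrak n$ form a basis of $U(\mathfrak n)$, and symmetrization $S(\mathfrak n)\to U(\mathfrak n)$ is a coalgebra isomorphism.

## 2. Indecomposables

Let $A$ be a graded Hopf algebra with $A_0=k$, and put $Q=A^+/(A^+)^2$. For $f,g\in A^+$, the image of $\delta(fg)$ in $Q\otimes Q$ is the symmetric tensor $f\vee g$. Hence the skew-symmetric part of $\delta$ induces a graded map
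$$\partial\colon Q\to\Lambda^2Q\subset Q\otimes Q .$$

**Lemma 1.** *Suppose $A$ is commutative with finite-dimensional components. Then the pair $(Q,\partial)$ determines the graded Hopf algebra $A$, and $A$ is the polynomial algebra on any homogeneous lift of a basis of $Q$.*

*Proof.* The graded dual $A^*$ is connected and cocommutative. Its primitive space is $\mathfrak n=Q^*$, with bracket the transpose of $2\partial$. By Milnor–Moore, $A=U(\mathfrak n)^*$. By PBW this is isomorphic to $S(Q)$ as a graded algebra. A homogeneous lift of a basis of $Q$ generates $A$, and does so freely by counting dimensions in each degree. ∎

From now on $H$ is connected of finite GK-dimension and $A=\operatorname{gr}H$. Thus $Q_1=A_1=P$.

**Lemma 2.**

1. *$A$ is commutative with finite-dimensional components, and $\mathfrak n=Q^*$ is generated in degree one. Thus $\partial$ is injective on $Q_n$ for $n\ge2$, and $Q_n=0$ implies $Q_{n+1}=0$ for $n\ge1$.*
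2. *Lift a homogeneous basis of $Q$ to $H^+$, elements of $Q_i$ being lifted to $H_i^+$ and given degree $i$. The ordered monomials of degree at most $n$ form a basis of $H_n$. Moreover $\dim Q=\operatorname{GKdim}H$.*
3. *The commutator induces a Lie bracket on $Q$ that extends the bracket of $P$, with $[Q_i,Q_j]\subset Q_{i+j-1}$. For the adjoint action on $\Lambda^2Q$,*
$$\partial[f,g]=f\cdot\partial g-g\cdot\partial f.\tag{4}$$

*Proof.* 1. By Milnor–Moore, $P$ generates a copy of $U(P)$, so $\dim P<\infty$. For $n\ge2$, the component $A_n\to A_1\otimes A_{n-1}$ of $\Delta$ is injective. Indeed, if $h\in H_n^+$ has zero image, then $\delta h\in H\otimes H_{n-2}$, so $h\in H_{n-1}$. Hence every $A_n$ is finite-dimensional, and $A^*$ is generated by the primitive elements $A_1^*$. So $A^*$ is cocommutative and equals $U(\mathfrak n)$. By PBW, $\mathfrak n_1$ generates $\mathfrak n$.

2. The basis statement follows from Lemma 1 by induction on $n$. Any $m$ of the lifts give $\binom{n+m}{m}$ independent monomials of length at most $n$, so $\dim Q\le\operatorname{GKdim}H$. The reverse inequality follows from $\dim H_n=O(n^{\dim Q})$.

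3. As $A$ is commutative, $[H_i,H_j]\subset H_{i+j-1}$. So the commutator induces a Poisson bracket of degree $-1$ on $A$, which descends to $Q$ by the Leibniz rule. For $f\in H_i^+$ and $g\in H_j^+$, take the part of (1) of degree $i+j-1$, project to $Q\otimes Q$, and skew-symmetrize. The term $[\delta f,\delta g]$ disappears, because both summands of
$$[f'\otimes f'',\,g'\otimes g'']=[f',g']\otimes f''g''+g'f'\otimes[f'',g'']$$
have a factor whose leading term lies in $(A^+)^2$. ∎

Now let $\operatorname{GKdim}H=4$. Since $\dim Q_2\le\binom{\dim P}{2}$, Lemma 2 leaves three possibilities:
$$(\dim Q_1,\dim Q_2,\dots)=(4),\quad(3,1),\quad(2,1,1).$$
In the first case, $H=U(P)$ by Lemma 2(2) and PBW. This is (I), whose converse is standard. We treat the third case next.

## 3. The case $\dim P=2$

### Step 1. The coproduct

We have $\partial Q_2=\Lambda^2P$, and $\partial Q_3$ is a line in $P\wedge Q_2$. So $\partial Q_3=y\wedge Q_2$ for some $y\in P$, unique up to a scalar. Choose **any** $x\in P\setminus ky$. There are basis vectors $\bar z\in Q_2$ and $\bar w\in Q_3$ with
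$$\partial\bar z=x\wedge y,\qquad\partial\bar w=y\wedge\bar z.$$

The formulas (2) define a coassociative coproduct on the free algebra on $x,y,z,w$. Only $w$ needs checking. We have
$$\delta w=y\otimes(xy+z)+(xy-z)\otimes y,\qquad\delta(xy+z)=2x\otimes y,\qquad\delta(xy-z)=2y\otimes x,$$
so $(\delta\otimes1)\delta w=2y\otimes x\otimes y=(1\otimes\delta)\delta w$.

Thus (2) makes the polynomial ring $k[x,y,z,w]$, with degrees $1,1,2,3$, a graded Hopf algebra. It has the same pair $(Q,\partial)$ as $A$, so Lemma 1 identifies it with $A$.

Lift $z$ and $w$ to $H_2^+$ and $H_3^+$. By (3), $\delta z=x\wedge y$ holds exactly, and the formula for $\delta w$ holds modulo $P\otimes P$. But $P\otimes P$ is spanned by $\delta(x^2),\delta(xy),\delta(y^2),\delta z$. After we subtract an element of $H_2^+$ from $w$, (2) holds in $H$.

### Step 2. $P$ is abelian

We apply (4) three times in $Q$. Since $[\bar z,\bar w]\in Q_4=0$ and $[\bar z,y]\in k\bar z$,
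$$0=\bar z\cdot(y\wedge\bar z)-\bar w\cdot(x\wedge y)=[x,\bar w]\wedge y+x\wedge[y,\bar w].$$
Both brackets on the right lie in $k\bar w$, so both vanish. Write $[x,\bar z]=\kappa\bar z$. Then
$$0=\partial[x,\bar w]=([x,y]+\kappa y)\wedge\bar z,$$
so $[x,y]=-\kappa y$. Finally,
$$\kappa\,x\wedge y=\partial[x,\bar z]=x\wedge[x,y]=-\kappa\,x\wedge y.$$
Hence $\kappa=0$, and $[x,y]=0$ in $Q_1=P$.

### Step 3. The relations

Put $r=x\wedge y$ and $s=xy\vee y$. For $p\in P$, (1) gives $\delta[z,p]=-p\cdot r=0$. So $Np=[z,p]$ defines an endomorphism of $P$, say
$$Nx=\gamma x+\eta y,\qquad Ny=\alpha x+\beta y.$$
Next, $\delta[w,p]=-p\cdot\delta w=y\wedge Np$. This equals $-\gamma\,\delta z$ for $p=x$, and $-\alpha\,\delta z$ for $p=y$. Hence there is $M\in\operatorname{End}P$ with
$$[w,x]=-\gamma z+Mx,\qquad[w,y]=-\alpha z+My.\tag{5}$$

Since $[s,r]=0$, (1) gives $\delta[w,z]=w\cdot r-z\cdot(y\wedge z)-z\cdot s+[y\wedge z,r]$. The four terms are
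$$\begin{aligned}
w\cdot r&=\gamma\,y\wedge z-\alpha\,x\wedge z+(\operatorname{tr}M)\,r,\\
z\cdot(y\wedge z)&=\alpha\,x\wedge z+\beta\,y\wedge z,\\
z\cdot s&=(y\,Nx+x\,Ny)\vee y+xy\vee Ny,\\
[y\wedge z,r]&=xy\vee Ny-y^2\vee Nx.
\end{aligned}$$
By (3), $[w,z]\in H_3$. Applying $\partial$ to its class in $Q_3$ gives $(\gamma-\beta)\,y\wedge\bar z-2\alpha\,x\wedge\bar z$. This must be a multiple of $y\wedge\bar z$, so $\alpha=0$. The sum is now
$$\delta[w,z]=(\gamma-\beta)\,y\wedge z+(\operatorname{tr}M)\,r-(\beta+\gamma)s-\gamma\,x\vee y^2-2\eta\,y\vee y^2 .$$
Since $\delta(xy^2)=x\vee y^2+2s$ and $\delta(y^3)=3\,y\vee y^2$, there is $q\in P$ with
$$[w,z]=(\gamma-\beta)w+(\operatorname{tr}M)z+q-\gamma xy^2-\tfrac23\eta y^3.\tag{6}$$

The relations $[x,y]=0$, $[z,p]=Np$, (5) and (6) express each commutator in terms of lower degree. So the algebra they present is spanned by ordered monomials. By Lemma 2(2), they are defining relations for $H$.

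### Step 4. Normal forms

The Jacobi identity for $(z,x,y)$ is automatic. The others are $[[w,x],y]=[[w,y],x]$ and $[[w,z],p]=[w,Np]-[z,[w,p]]$ for $p\in P$. The cubic terms in (6) commute with $P$ and contribute nothing. Substituting (5) and (6), these identities become exactly
$$\beta\gamma=0,\qquad MN-NM=(\gamma-\beta)M+(\operatorname{tr}M)N.\tag{7}$$
If $N=0$, there is no condition, and we obtain row D.

Suppose $N\ne0$. Choosing $\mu x+\nu y$ instead of $x$ in Step 1 replaces $z$ by an element of $\mu z+P$, and hence $N$ by $\mu N$. At most one of the eigenvalues $\beta,\gamma$ is nonzero. If one is, choose $x$ to be an eigenvector, scaled so that $\beta=-1$ or $\gamma=1$. If neither is, scaling $x$ by $\mu$ multiplies $\eta$ by $\mu^2$, so we can arrange $\eta=1$.

Write $Mx=m_1x+by$ and $My=m_2x+ay$. In the three cases, the matrix equation in (7) reads as follows.

| | $(Nx,Ny)$ | evaluated on $x$ | evaluated on $y$ |
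|---|---|---|---|
| E | $(0,-y)$ | $by=m_1x+by$ | $-m_2x=m_2x-m_1y$ |
| F | $(y,0)$ | $m_2x+(a-m_1)y=(a+m_1)y$ | $-m_2y=0$ |
| K | $(x,0)$ | $by=(2m_1+a)x+by$ | $-m_2x=m_2x+ay$ |

So (7) says precisely that $m_1=m_2=0$ and, in case K, that $a=0$. In case K, replacing $z$ by $z-by$ preserves (2) and removes $b$.

Finally, replacing $w$ by $w+p$ with $p\in P$ changes only $q$, which becomes $q-(N+\gamma-\beta)p$. We can therefore arrange $q\in ky$ in case E, $q\in kx$ in case F, and $q=0$ in case K. These are the rows of (III).

### Step 5. Existence

Conversely, let $H$ be the algebra presented by a row of (III). Its relations have the form found in Step 3, with $\alpha=0$, and satisfy (7).

Put $\hat w=w-\theta xy^2$, where $\theta=0,0,\frac23,\frac12$ in rows D, E, F, K respectively. In the generators $x,y,z,\hat w$, the relations are the same with the cubic terms deleted. By (7), these linear relations define a four-dimensional Lie algebra. As an algebra, $H$ is its enveloping algebra. So $\operatorname{GKdim}H=4$, and $x,y$ are linearly independent.

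By Step 1, (2) makes the free algebra a bialgebra, in which (1) holds. The formulas of Step 3 show that $\delta$ of the two sides of each relation has the same image in $H\otimes H$. So $H$ is a quotient bialgebra. The filtration by degree shows that it is a connected Hopf algebra.

By (3), $z\in H_2$ and $w\in H_3$. Their classes satisfy $\partial\bar z=x\wedge y\ne0$, and hence $\partial\bar w=y\wedge\bar z\ne0$. Thus $Q_3\ne0$, which forces $\dim P=2$. This proves (III).

## 4. The case $\dim P=3$

### The coassociative Lie algebra

Lift a basis vector $\bar z$ of $Q_2$ to $z\in H_2^+$, so that $\delta z\in P\otimes P$. Since $\delta(pp')=p\vee p'$ for $p,p'\in P$, we can subtract such products from $z$ to make $\delta z$ skew. Then $\delta z=\partial\bar z\neq0$.

For $p\in P$, the tensor $\delta[p,z]=p\cdot\delta z$ lies in $\Lambda^2P$. It therefore equals $\partial$ of the class of $[p,z]$ in $Q_2$, and so is a multiple of $\delta z$. Thus $L=P\oplus kz$ is a Lie subalgebra of $H$. By Lemma 2(2) and PBW, $U(L)\to H$ is bijective. By (1), $L$ is an anti-cocommutative coassociative Lie algebra, and $H=U(L)$ as Hopf algebras.

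As $\dim P=3$, we can write $\delta z=x_1\wedge x_2$ for a basis $x_1,x_2,x_3$ of $P$. Put $J=kx_1+kx_2$. The identity $\delta[p,z]=p\cdot(x_1\wedge x_2)$ says exactly that
$$[p,J]\subset J\quad\text{and}\quad[p,z]\equiv\operatorname{tr}(\operatorname{ad}p|_J)\,z\pmod P\qquad\text{for all }p\in P.\tag{8}$$

Conversely, a Lie algebra $L=P\oplus kz$ with subalgebra $P$ satisfying (8) satisfies (1). Then $U(L)$ is a bialgebra of GK-dimension four. The filtration with $\deg x_i=1$ and $\deg z=2$ shows that it is a connected Hopf algebra. It has $Q_2\ne0$, so its primitive space is exactly $P$.

It remains to list the Lie algebras satisfying (8). We may change the basis of $J$, rescaling $z$ by the determinant. We may also choose $x_3\in P\setminus J$ freely and add elements of $P$ to $z$.

### Nonabelian $J$

Choose $x_1,x_2$ with $[x_2,x_1]=x_2$. Every derivation of $J$ is inner, so we can choose $x_3$ to centralize $J$. The derivation $[-,x_1]$ of $L$ kills $x_1$ and $x_3$, fixes $x_2$, and acts as $1$ on $L/P$ by (8). Choose $z$ so that its generalized $1$-eigenspace is $V=kx_2+kz$.

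Then $[z,x_1]=z+cx_2$. Generalized eigenvalues add under brackets, so $[z,x_2]=0$ and, by (8), $[z,x_3]\in V\cap P=kx_2$. Rescaling $x_3$ gives row (a). This row is a Lie algebra, since $x_1$ and $x_3$ act on the abelian algebra $V$ by commuting operators.

### Abelian $J$

Put $T=\operatorname{ad}x_3|_J$ and $\tau=\operatorname{tr}T$. Rescale $x_3$ so that $T$ is nilpotent or has eigenvalues $1,\lambda$, and put $T$ in Jordan form.

If $T$ is nilpotent, (8) and the Jacobi identity say just that $\operatorname{ad}z$ is a derivation of $P$. For $T=0$ this is row (b). Otherwise $P$ is the Heisenberg algebra with $[x_3,x_1]=x_2$. A derivation has arbitrary values on $x_1,x_3$, and multiplies $x_2$ by its trace $e$ on $P/kx_2$. Adding an element of $P$ to $z$ removes the $x_2$-components of $[z,x_1]$ and $[z,x_3]$. This is row (c,d).

Suppose $T$ is not nilpotent, so that $\tau=1+\lambda$. By (8),
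$$[z,v]=Sv+\varphi(v)x_3\quad(v\in J),\qquad[z,x_3]=-\tau z+u+mx_3,$$
with $S\in\operatorname{End}J$, $\varphi\in J^*$, $u\in J$ and $m\in k$. The Jacobi identities for $(z,x_1,x_2)$ and $(z,x_3,v)$ are the only conditions. They read
$$\varphi(x_1)Tx_2=\varphi(x_2)Tx_1,\qquad\varphi T=-\tau\varphi,\qquad[T,S]=\tau S-mT.\tag{9}$$

If $\varphi\ne0$, the first equation says that $T$ kills $\ker\varphi$, so $T$ acts as $\tau$ on $J/\ker\varphi$. The second says that it acts as $-\tau$. Then $T$ would be nilpotent. Hence $\varphi=0$.

If $\tau\ne0$, replacing $z$ by $z-(m/\tau)x_3$ makes $m=0$. If $\tau=0$, then $T=\operatorname{diag}(1,-1)$ and $[T,S]$ has zero diagonal, so $m=0$ already. Only the equation $[T,S]=\tau S$ remains.

The eigenvalues of $[T,-]$ are $0$ and $\pm(1-\lambda)$, so $S=0$ unless $\lambda\in\{0,-1\}$. Adding $v\in J$ to $z$ adds $(\tau-T)v$ to $u$, and $\tau-T$ has eigenvalues $\lambda,1$. So we can make $u=0$ unless $\lambda=0$. There are three cases.

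* If $\lambda\ne0,-1$, then $S=0$ and $u=0$. This gives row (f) or (h).
* If $\lambda=-1$, then $u=0$ and $S$ is diagonal. Adding a multiple of $x_3$ to $z$ makes $Sx_2=0$. This gives row (g).
* If $\lambda=0$, then $[T,S]=S$ means $Sx_1=0$ and $Sx_2=ex_1$, and we can make $u=cx_1$. This gives row (e).

In rows (c,d), (e) and (g), the change $(x_1,x_2,z)\mapsto(\mu x_1,\mu x_2,\mu^2z)$ multiplies $e$ by $\mu^2$. So we may take $e\in\{0,1\}$. This proves (II) and completes the proof of the theorem. ∎

## 5. Comparison with the statements in [WZZ]

**The families in (III).** Rows D, F and K are the algebras $D(\{0,1\},\{a_{ij}\},\{\xi_i\})$, $F(b,a,c)$ and $K$ of Examples 4.4, 4.6 and 4.7 there. Row E is $E(a,b,-c)$ of Example 4.5, via $(X,Y,Z,W)=(y,x,-z,w)$.

**The families in (II).** Each row is contained in the family with the same letter in Theorem 3.5 there, with $e=1$ for (c) and $e=0$ for (d). So the completeness of our list implies the completeness of theirs.

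The arXiv version has some extra parameters. Its parameter $a$ in (a) and (e) is removed by $z\mapsto z+ax_1$ and $z\mapsto z-ax_3$ respectively. Its parameters $b,c$ in (g) and $a$ in (h) must vanish, by the Jacobi identity (9).

**Isomorphisms.** In (III), the line $ky$ and the operator $N$ up to a scalar are invariants of $H$. They distinguish the four rows.

In (II), $L=\{h\in H^+:\delta h\in\Lambda^2P\}$ is canonical. So two entries are isomorphic exactly when they are related by the changes of basis allowed in Section 4. In particular, different rows are non-isomorphic, and in row (h) the parameter $\lambda$ is determined up to inversion.

Parameters within a row need not be unique. For example, in row (e) with $e=0$, the change $(x_2,z)\mapsto(\mu x_2,\mu z)$ rescales $c$. Thus the supplementary assertion in Theorem 3.5 of the arXiv version that these entries are pairwise non-isomorphic does not hold. It is not part of the main theorem.

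**Two further results.** The first two paragraphs of Section 4 apply unchanged whenever $\dim P=\operatorname{GKdim}H-1<\infty$, and so prove [WZZ, Theorem 0.5]. Together with Step 5, they also show that every connected Hopf algebra of GK-dimension four is isomorphic as an algebra to an enveloping algebra, as in [WZZ, Corollary 4.25].
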